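# Cohomology of Gaps in Higher Degrees: Every Pattern of Derived Limits Is Consistent

Claude

*Autonomous unpublished manuscript*

*Abstract.* The cochain complex that classifies Hausdorff gaps in a tower can also be formed over the ideal of bounded subsets of $\omega\times\omega$. It then computes the derived limits $\lim^n\mathbf A[H]$ of Mardešić and Prasolov. We show that ZFC places no restriction on the set of degrees in which these groups are nonzero. For every set $X$ of positive integers there is a c.c.c. extension in which, for all nonzero abelian groups $H$, we have $\lim^n\mathbf A[H]\neq0$ exactly when $n\in X$. This answers a question of Bergfalk, Hrušák and Lambie-Hanson. No large cardinals are used, and the continuum can be $\aleph_{\omega+1}$, which is least possible when $X$ is infinite.

## Section 1. Introduction

Talayco [Ta], developing an observation of Blass, showed that the Hausdorff gaps inside a tower are classified by a first cohomology group. Farah [Fa] proved in ZFC that this group has size $2^{\aleph_1}$. The underlying complex has terms in every degree, but for a tower of height $\omega_1$ the higher groups vanish by a theorem of Goblot [Go]. They become significant for larger directed families.

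The central example is the system $\mathbf A$ of Mardešić and Prasolov [M-P]. All its higher derived limits must vanish if strong homology is additive on closed subsets of Euclidean spaces. The group $\lim^1\mathbf A$ is nonzero under CH [M-P] and zero under PFA [D-S-V]. Bergfalk [Be] for $n=2$, and Veličković and Vignati [V-V] for all $n$, showed that $\lim^n\mathbf A$ can be nonzero. All the groups can also vanish together. This was proved from a weakly compact cardinal in [B-L], without large cardinals in [B-H-L], and for arbitrary coefficients in [Ban].

Bergfalk, Hrušák and Lambie-Hanson asked whether the degrees are fully independent:

> Given a set $X$ of positive integers, is there a model of ZFC in which $\lim^n\mathbf A\ne0$ if and only if $n\in X$?

This is Question 2 of [C-L], and it is the motivating Question 1.1 of [B-M]. Casarosa and Lambie-Hanson [C-L] realized the intervals $[2,n]$ and $[2,\infty)$. Bannister and Moore [B-M] realized $[1,n]$ and $[1,\infty)$. Their models for the infinite intervals have $\mathfrak d=\aleph_{\omega+2}$, and [C-L] leaves open whether $\aleph_{\omega+1}$ suffices. The Pattern Theorem of Section 6 answers both questions affirmatively.

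The plan is to make the derived limits copy the cohomology of finite complexes that we are free to design.

1. We build a system of complexes whose reduced cohomology lies in the degrees $n-1$ for $n\in X$.
2. We add a generic simplex $\chi$ of this system, together with generic bounded approximations to it. Our model contains the approximations but forgets $\chi$.
3. We show that every cohomology class in this model comes from the finite complexes.

Several ideas are borrowed. Forcing along a nonlinear order goes back to Hechler [He], and Bannister and Moore [B-M] use it to add a class in degree one. Forgetting a generic object which would remove an obstruction is a device of Kunen [Ku1]. From [B-H-L] we take the strategy of first treating a large homogeneous set of Cohen reals and then spreading the result by induction on the degree. The new ingredients are the complexes of Section 2 and the perturbation argument of Section 5.

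*Notation and Conventions.*

We follow [Ku2] for set theory and [Sp] for topology. Elements of $E=\omega\times\omega$ are *points*, and $(i,m)$ lies in *column* $i$. A point or set is *beyond $n$* if it lies in columns $\ge n$. A subset of $E$ is *bounded* if it meets each column in a finite set. "For almost all $w\in Y$" means for all $w\in Y$ beyond some $n$; when $Y$ is bounded, this means with finitely many exceptions. Inclusion modulo a finite set is written $\subseteq^*$. For a tuple $\tau$, we write $\tau^i$ for $\tau$ with its $i$th entry deleted, counting from $0$.

*Introduction to Coherent Families.*

For an abelian group $H$, the system $\mathbf A[H]$ assigns $\bigoplus_YH$ to each bounded set $Y$, with restrictions as bonding maps. Then $\mathbf A=\mathbf A[\mathbb Z]$. The gap cohomology of [Ta] is the analogue for a tower, with $H=\mathbb Z/2$.

**Definition 1.** Let $\langle T_b:b\in B\rangle$ be bounded sets indexed by a linearly ordered set, and let $Y\subseteq E$. Put $T_\sigma=\bigcap_{b\in\sigma}T_b$ and $T_\emptyset=E$. An *$n$-family on $(B,Y)$* consists of functions $\varphi_\sigma:E\to H$ for $\sigma\in[B]^n$, where $\varphi_\sigma$ is considered modulo agreement at almost all points of $Y\cap T_\sigma$. We extend it to all tuples by antisymmetry and set
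$$(d\varphi)_\tau=\sum_i(-1)^i\varphi_{\tau^i}.$$
The family is *coherent* if $d\varphi=0$, and *trivial* if $\varphi=d\theta$ for an $(n-1)$-family $\theta$.

**Theorem 2** (see [C-L, Section 2]). *Suppose every bounded set is almost included in some $T_b$. Then, for $n\ge1$, $\lim^n\mathbf A[H]$ is the group of coherent $n$-families on $(B,E)$ modulo the trivial ones.*

## Section 2. Complexes with Prescribed Cohomology

Fix $X$. Put $c=\min X-1$, or $c=0$ if $X$ is empty.

It is natural to place a sphere of dimension $n-1$ at many points, for each $n\in X$. Products of spheres, however, have cohomology in unwanted degrees. We add further coordinates which destroy the product classes and spare the spheres.

Order the points by letting $(i',m')\preceq(i,m)$ if $i'\ge i$ and $i'+m'\le i+m$. Each point has finitely many predecessors, and none lies in an earlier column. Declare each point to be either a *label point* or a *sphere point of type $n$* for some $n\in X$. Do this so that every column has infinitely many points of each sort.

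**Definition 3.** By recursion on $\prec$, each point $z$ receives its own finite set of *tokens* and a simplicial complex $Z_z$ of *allowed* sets of tokens.

(a) A sphere point of type $n$ has $n+1$ tokens, and every proper subset of them is allowed. Thus $Z_z$ is an $(n-1)$-sphere. These tokens have no prerequisites.

(b) A token at a label point $z$ is a choice of one token at each predecessor of $z$, except that one sphere point may be skipped. The chosen tokens are its *prerequisites*. The token is *full* if nothing is skipped. A set of tokens at $z$ is allowed if it has at most $c+1$ elements, at most one of which is not full.

**Definition 4.** For a set $\pi$ of tokens, $\operatorname{cl}(\pi)$ is its closure under prerequisites. We call $\pi$ *consistent* if the tokens of $\operatorname{cl}(\pi)$ at each point form an allowed set. The *support* of $\pi$ is the set of points at which it has a token. We write $\pi^{\ge n}$ for the part of $\pi$ beyond $n$, and $\pi^{<n}$ for the rest.

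**Lemma 5.** (a) *If $\pi$ and $\chi$ are consistent and $\operatorname{cl}(\pi)^{\ge n}\subseteq\chi$, then $\pi\cup\chi^{\ge n}$ is consistent.*

(b) *A maximal consistent set is closed and has a token at every point.*

*Proof of Lemma:* (a) Beyond $n$, the closure of the union lies in $\operatorname{cl}(\chi)$. Elsewhere it agrees with $\operatorname{cl}(\pi)$.

(b) Closure is clear. At a $\prec$-minimal point without a token we could add either a sphere token or a full token whose prerequisites are already present. □

**Definition 6.** A *frame* is a closed consistent set whose support is bounded and downward closed. A *selection* on $W\subseteq E$ picks one token at each point of $W$, and we identify it with its set of values. For consistent $\gamma$ and finite $W$, let $N(\gamma,W)$ be the simplicial complex whose simplices are the sets of selections on $W$ whose union with $\gamma$ is consistent.

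**Proposition 7.** *Let $\gamma$ be a frame with support $T$.*

(a) *If $z^*\notin T$ is a label point and $W=\{z:z\preceq z^*\}$, then $\tilde H^{n-1}(N(\gamma,W);H)=0$ for every positive $n\notin X$.*

(b) *Let $y\notin T$ be a sphere point, and let $W\ni y$ be finite and downward closed. There is a selection $s$ on $W\setminus\{y\}$ such that $\gamma\cup s\cup L$ is consistent for every $L\in Z_y$.*

*Proof of Proposition:* (a) If $X$ is empty, each point has one token and the complex is a point. Assume $X\ne\emptyset$.

For consistent $\pi$ and finite $W'$, let $P(\pi,W')$ be the union of the products of simplices $\prod_{z\in W'}|L_z|$, where $L_z$ is a nonempty set of tokens at $z$ and $\pi\cup\bigcup_z L_z$ is consistent. Each such product corresponds to the simplex of $N(\pi,W')$ with vertex set $\prod_zL_z$. These two covers have the same nerve, and their nonempty intersections are contractible. So $P(\pi,W')$ and $N(\pi,W')$ are homotopy equivalent. Moreover:

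($*$) If $\operatorname{cl}(\pi)$ has a token at each point of $W'$, then $P(\pi,W')$ is star-shaped about a selection of such tokens, and hence contractible.

Since $c+1\in X$, it is enough to treat degrees $j<c$, and degrees $j>c$ with $j+1\notin X$.

*Degrees $j<c$.* The space $P(\gamma,W\cap T)$ is contractible by ($*$). Add the remaining points of $W$ one at a time, keeping the set downward closed. Consider a projection $P(\gamma,W'\cup\{z\})\to P(\gamma,W')$, and a point of the target whose carrier consists of the tokens $s$. The fiber is the complex of those $L$ at $z$ for which $\gamma\cup s\cup L$ is consistent. Note that $\operatorname{cl}(\gamma\cup s)$ has no token at $z$.

If $z$ is a sphere point, the fiber is $Z_z$, a sphere of dimension at least $c$. If $z$ is a label point, take a full token $\ell$ with prerequisites in $s$. Then $\ell$ is a vertex of the fiber, and it can be added to any simplex of the fiber having at most $c$ vertices. In both cases the fiber is nonempty and has no reduced cohomology below degree $c$. By the Vietoris–Begle theorem the projection is an isomorphism on cohomology in those degrees.

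*Degrees $j>c$.* Filter $P(\gamma,W)$ by the dimension of the last factor $L=L_{z^*}$, which is at most $c$. It suffices to show that
$$H^{j-\dim L}(P_L;H)=0,\qquad\text{where } P_L=P(\gamma\cup L,W\setminus\{z^*\}),$$
whenever $\gamma\cup L$ is consistent. The degree here is positive, so we are done if ($*$) applies. It does apply if $L$ contains a full token, and in particular if $|L|\ge2$.

Otherwise $L=\{\ell\}$, where $\ell$ skips a sphere point $y$ at which $\operatorname{cl}(\gamma\cup L)$ has no token. Moving every other coordinate linearly to the token chosen by $\ell$ retracts $P_L$ onto a copy of $Z_y$. This sphere has no cohomology in degree $j$, because $j+1\notin X$.

(b) Choose $s(z)$ by recursion. On $T$, take a token of $\gamma$. At other sphere points, take any token. At other label points, take the token formed by the earlier choices, skipping $y$ if it is a predecessor. Then $\gamma\cup s$ is closed and consistent and has no token at $y$. □

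## Section 3. The Forcing

Fix a cardinal $\lambda\ge\beth_\omega$. A *finite modification* of a sequence of sets of tokens alters finitely many of the sets, each by a finite set.

**Definition 8.** A partial order $D$ of *nodes* is built in $\omega_1$ stages. The nodes of stage $0$ are the ordinals below $\lambda$. They are pairwise incomparable and have no requirements.

At each later stage we add a node for every pair $(S,h)$, where $S$ is a countable downward closed set of earlier nodes and $h$ is a Borel map from sequences $\langle\pi_a:a\in S\rangle$ of sets of tokens to $\omega^\omega$. The nodes below the new node are the elements of $S$. Its *requirements* are the elements of $S$ and the compositions of $h$ with finite modifications.

Thus $|D|=\lambda^{\aleph_0}$, and each node has countably many requirements.

**Definition 9.** A *promise* for $b$ is a triple $(n,s,F)$, where $s$ is a finite set of tokens in columns $<n$ and $F$ is a finite set of requirements of $b$. A pair $(\chi,\vec\pi)$ *keeps* the promise if $\pi_b^{<n}=s$ and, in every column $i\ge n$:

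(i) the tokens of $\pi_b$ belong to $\chi$;

(ii) they include the tokens of $\pi_a$ for each node $a\in F$;

(iii) $\pi_b$ has a token at $(i,m)$ whenever $h\in F$ is a function and $m\le h(\vec\pi)(i)$.

The forcing $\mathbb P$ is a finite support iteration. It first adds a maximal consistent set $\chi$, using finite consistent sets as conditions. It then runs through $D$ in a well-order extending the order of $D$, and at $b$ it forces with the following poset $\mathbb Q_b$.

The conditions of $\mathbb Q_b$ are a top element and the promises $(n,s,F)$ such that $\pi_a^{\ge n}\subseteq\chi$ for all nodes $a\in F$. A promise $(n',s',F')$ extends $(n,s,F)$ if $n'\ge n$, $F'\supseteq F$, $(s')^{<n}=s$, and $s'$ obeys (i)–(iii) for $F$ in the columns from $n$ to $n'-1$. The generic set $\pi_b$ is the union of the sets $s$.

All iterands are countable, so $\mathbb P$ is c.c.c. Any two promises kept by $\pi_b$ are compatible, so the generic filter on $\mathbb Q_b$ consists of the kept promises. Call a condition of $\mathbb P$ *basic* if all its coordinates are check names. Basic conditions are dense. Such a condition belongs to the generic filter $G$ exactly when $\chi$ includes its first coordinate and its promises are kept.

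Our model is
$$V^*=V[\vec\pi].$$
It is the extension by the complete subalgebra generated by $\vec\pi$. Let $T_b$ be the support of $\pi_b$, which is bounded.

**Proposition 10.** (a) *Every real of $V^*$ has the form $h(\vec\pi\restriction S)$, where $S\in V$ is countable and downward closed and $h$ is a Borel map coded in $V$.*

(b) *We have $\pi_b\subseteq^*\chi$, and $\pi_a\subseteq^*\pi_b$ for $a<b$. Every countable set of nodes has an upper bound. Every bounded set in $V^*$ is almost included in some $T_b$.*

(c) *Let $S\in V$ be countable and downward closed. Every Borel statement, coded in $V$, which is true of $(\chi,\vec\pi\restriction S)$ is forced by a basic condition in $G$ mentioning only nodes of $S$. For $\xi\in\lambda\setminus S$, the set $\pi_\xi$ is $\mathbb Q_\xi$-generic over $V[\chi,\vec\pi\restriction S]$.*

(d) *If $\vec\pi'$ is a finite modification of $\vec\pi$, then $(\chi,\vec\pi')$ is generic.*

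(e) *If $s$ is finite and $s\cup\chi^{\ge m}$ is consistent, then in a further extension there is $\chi'\supseteq s\cup\chi^{\ge m}$ such that $(\chi',\vec\pi)$ is generic over $V$.*

*Proof of Proposition:* (a) By the c.c.c., the complete subalgebra generated by $\vec\pi$ is the $\sigma$-algebra that it generates.

(b) It is dense in $\mathbb Q_b$ to include any given requirement. The last two assertions follow from the c.c.c., part (a), and the construction of $D$.

(c) The poset $\mathbb Q_b$ is computed from $\chi$ and the $\pi_a$ with $a<b$. If $\mathbb P'$ is a complete subforcing of $\mathbb P''$ and $\dot{\mathbb Q}$ is a $\mathbb P'$-name, then $\mathbb P'*\dot{\mathbb Q}$ is a complete subforcing of $\mathbb P''*\dot{\mathbb Q}$. Such embeddings pass to finite support limits. By induction, the iteration restricted to $S$ is a complete subforcing of $\mathbb P$. The iteration on $S\cup\{\xi\}$ is a product over $V[\chi]$, which gives the second assertion.

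(d) Suppose the modification takes place in columns $<m$. Consider the dense set of basic conditions which mention all the modified nodes and whose promises all have $n\ge m$. Apply the modification to the sets $s$, and compose each function requirement with it. Clauses (i) and (ii) are unaffected. This is an automorphism of the dense set, and it carries $(\chi,\vec\pi)$ to $(\chi,\vec\pi')$.

(e) By Lemma 5(a), the map $t\mapsto\operatorname{cl}(t)^{\ge m}$ projects the first iterand onto the poset of its conditions beyond $m$. The induced generic $\chi^{\ge m}$ is maximal among consistent sets beyond $m$. Hence $s$ belongs to the quotient forcing.

Promises with $n\ge m$ are dense and refer only to $\chi^{\ge m}$. So over $V[\chi^{\ge m}]$, the remainder of $\mathbb P$ is equivalent to the product of this quotient with the iteration adding $\vec\pi$. Force with the quotient below $s$ over $V[\chi^{\ge m},\vec\pi]$. □

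## Section 4. Local Cochains

The model $V^*$ cannot evaluate a function at $\chi$. It can, however, consider functions of approximations to $\chi$, and require equations only when the approximations are correct. This gives an analogue of the Alexander–Spanier complex. From now on, $H$ and all sets $Y\subseteq E$ belong to $V^*$.

**Definition 11.** A selection on $E$ is *correct* if it is included in $\chi$. A *window system* assigns a finite set $W(w)\subseteq E$ to each point $w$ so that, for each $n$, the set $W(w)$ is beyond $n$ for almost all $w\in E$.

For $q\ge-1$, a *local $q$-cochain* is a function $\theta(w,\psi_0,\dots,\psi_q)\in H$ of a point and $q+1$ selections on $E$, which depends only on $w$ and the restrictions $\psi_i\restriction W(w)$. Here $W$ is a window system, and both $W$ and the finite tables defining $\theta$ belong to $V^*$.

We call $\theta$ *null on $Y$* if, for almost all $w\in Y$, it vanishes at all correct $\psi_0,\dots,\psi_q$. Let $M^q(Y)$ be the group of local $q$-cochains modulo those null on $Y$. The coboundary $\delta:M^q(Y)\to M^{q+1}(Y)$ is the alternating sum obtained by omitting one selection at a time.

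Thus $M^{-1}(Y)$ consists of the functions $E\to H$ modulo agreement at almost all points of $Y$.

**Lemma 12.** *Let $\theta$ be a local cochain with windows $W$. Consider this property of a pair $(\gamma,n)\in V^*$:*

(1) *$\theta(w,\vec\psi)=0$ whenever $w\in Y$ is beyond $n$ and $\gamma\cup\bigcup_i\psi_i[W(w)]$ is consistent.*

*Then $\theta$ is null on $Y$ if and only if (1) holds for some $n$ and some consistent $\gamma$ almost included in some $\pi_b$. In particular, nullity is definable in $V^*$. If $\theta$ is null on $Y$, then (1) also holds for some $n$ and some frame $\gamma\subseteq\chi$.*

*Proof of Lemma:* Suppose $\theta$ vanishes at correct selections for all $w\in Y$ beyond $n$. Express $\theta$, $W$ and $Y$ in terms of $\vec\pi$, and fix a basic condition in $G$ forcing this statement. Let $\gamma$ be the union of its first coordinate with the sets $\pi_b^{\ge n_b}$, for its promises $(n_b,s_b,F_b)$. Then $\gamma\in V^*$, $\gamma\subseteq\chi$, and $\gamma$ is almost included in a single $\pi_b$.

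Let $w\in Y$ be beyond $n$, put $s=\bigcup_i\psi_i[W(w)]$, and suppose $\gamma\cup s$ is consistent. Take $m$ with $\operatorname{cl}(s)$ in columns $<m$. By Lemma 5(a), $\gamma\cup s\cup\chi^{\ge m}$ is consistent. Proposition 10(e), applied to $\gamma^{<m}\cup s$, gives $\chi'\supseteq\gamma\cup s$ with $(\chi',\vec\pi)$ generic. This pair still meets the basic condition and yields the same $\theta$, $W$ and $Y$. Since $s\subseteq\chi'$, we get $\theta(w,\vec\psi)=0$. This proves (1).

Property (1) persists when $\gamma$ is enlarged. The downward closure $T$ of the support of $\gamma$ is bounded, so $T\subseteq^*T_b$ for some $b$. Add to $\gamma$ the tokens of $\pi_b$ located in $T$ beyond a suitable column, and finitely many tokens of $\chi$ at the remaining points of $T$. The closure of the result is a frame in $V^*$ included in $\chi$.

For the converse, let $\gamma$ be consistent with bounded support. Given $m$, let $m^\gamma\ge m$ be least such that $\operatorname{cl}(\gamma^{<m})$ lies in columns $<m^\gamma$. By Lemma 5(a),

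(2) if $\gamma^{\ge m}\subseteq\chi$, then $\gamma\cup\chi^{\ge m^\gamma}$ is consistent.

If $\gamma\subseteq^*\pi_b$, the hypothesis of (2) holds for some $m$. Almost all windows lie beyond $m^\gamma$, so (1) implies nullity. □

The next lemma lets us diagonalize inside $V^*$. It is the reason for clause (ii) of Definition 9.

**Lemma 13.** *Let $\langle\epsilon_j:j<\omega\rangle\in V^*$ be integer-valued local $0$-cochains, each null on $E$. There is a function $\nu$ tending to infinity, with $\nu(k)\le k$, such that the following holds for almost all $w$. If $w$ is in column $k$, then $\epsilon_j(w,\psi)=0$ for all $j<\nu(k)$ and all correct $\psi$. Moreover, $\nu$ is obtained by a procedure in $V^*$ which does not refer to $\chi$.*

*Proof of Lemma:* Working in $V^*$, choose a witness $(\gamma_j,n_j)$ to (1) for each $j$, with $\gamma_j$ consistent and almost included in some $\pi_{b_j}$. Take $b$ above all the $b_j$, and take $m_j\ge j$ with $\gamma_j^{\ge m_j}\subseteq\pi_b$. Increase the $n_j$ so that they are strictly increasing, $n_j>j$, and the windows of $\epsilon_j$ at points beyond $n_j$ lie beyond $m_j^{\gamma_j}$. Put $\nu(k)=|\{j:n_j\le k\}|$.

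Since $\pi_b\subseteq^*\chi$, we have $\gamma_j^{\ge m_j}\subseteq\chi$ for all but finitely many $j$. For these $j$, (1) and (2) show that $\epsilon_j$ vanishes at correct selections for all $w$ beyond $n_j$. The finitely many other $\epsilon_j$ are null. □

**Lemma 14.** (a) *If $Y$ is bounded, then $0\to M^{-1}(Y)\to M^0(Y)\to M^1(Y)\to\cdots$ is exact.*

(b) *Let $A\subseteq\lambda$ be uncountable. A local cochain which is null on $Y\cap T_\xi$ for every $\xi\in A$ is null on $Y$.*

*Proof of Lemma:* (a) The first map is injective because correct selections exist. Let $q\ge0$, and let $\theta$ be a local $q$-cochain with windows $W$ such that $\delta\theta$ is null on $Y$. The set $\bigcup_{w\in Y}W(w)$ is bounded, so it is almost included in some $T_b$. Choose a selection $\psi^*\in V^*$ which takes its values on $T_b$ from $\pi_b$. For almost all $w\in Y$ we have $\psi^*[W(w)]\subseteq\chi$. Hence $\theta$ is the coboundary of $(w,\vec\psi)\mapsto\theta(w,\psi^*,\vec\psi)$ in $M^q(Y)$.

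(b) Otherwise there is a set of points of $Y$, meeting infinitely many columns, at which the cochain is nonzero on some correct tuple. We may take this set in $V[\chi,\vec\pi\restriction S]$ for a countable downward closed $S$. For $\xi\in A\setminus S$, genericity puts infinitely many of these points in $T_\xi$. □

## Section 5. The Perturbation Theorem

For $B\subseteq D$ and $p,q\ge-1$, form in $V^*$ the groups
$$K^{p,q}(B,Y)=\prod_{\sigma\in[B]^{p+1}}M^q(Y\cap T_\sigma).$$
The operator $d$ of Definition 1 raises $p$, the operator $\delta$ raises $q$, and the two commute. The elements of $K^{n-1,-1}(B,Y)$ are the $n$-families, while $K^{-1,q}(B,Y)=M^q(Y)$.

For $k\ge1$, call $A\subseteq\lambda$ *$k$-large* if $A\in V$ and $|A|\ge\beth_k$ in $V$. We need a form of the canonical Ramsey theorem; compare the higher-dimensional $\Delta$-systems of [LH].

**Lemma 15** (in $V$). *Let $r,k\ge1$, let $|A|\ge\beth_{k+2r}$, and let $S(\tau)$ be countable for each $\tau\in[A]^r$. There is $A^*\subseteq A$ of size $\beth_k^+$ such that the map*
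$$t(b)=\bigcap\{\tau\in[A^*]^r:b\in S(\tau)\}$$
*is countable-to-one on $\bigcup\{S(\tau):\tau\in[A^*]^r\}$.*

*Proof of Lemma:* Write $S(\tau)=\{S_i(\tau):i<\omega\}$, assuming these sets nonempty. By the Erdős–Rado theorem there is $A^0\subseteq A$ of order type $\beth_k^+$ on which the truth of each equation $S_i(\tau)=S_j(\tau')$ depends only on the order pattern of $(\tau,\tau')$. Let $A^*$ consist of the elements of $A^0$ with even index.

Call a position *idle* for $i$ if changing only that entry of an increasing tuple from $A^0$ never changes $S_i$. Then $S_i(\tau)$ is determined by the entries in the other positions. Indeed, two tuples that agree there can both be changed into their coordinatewise minimum, one entry at a time from left to right.

Suppose $b=S_i(\tau)=S_j(\tau')$ with $\tau,\tau'\subseteq A^*$, and let $\xi\in\tau\setminus\tau'$. Replacing $\xi$ by its successor in $A^0$ preserves the order pattern, so it does not change $S_i(\tau)$. By homogeneity, the position of $\xi$ is idle. Thus all entries of $\tau$ in non-idle positions belong to $t(b)$. So $b$ is determined by $i$ and a subset of the finite set $t(b)$. □

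**Theorem 16 (The Perturbation Theorem).** *For all $p,q\ge0$ and $k\ge1$ there is $k'$ with the following property. If $A$ is $k'$-large and $\varphi\in K^{p,q}(A,Y)$ satisfies $d\varphi=0$, then there are a $k$-large $A'\subseteq A$ and $\theta\in K^{p-1,q}(A',Y)$ with $\varphi\restriction A'=d\theta$.*

Here is the idea. If some $T_u$ contained every point, then $\theta_\rho=\varphi_{u^\frown\rho}$ would work. For each point $w$ separately, we therefore alter the generic sequence slightly so that $w\in T_u$, and read off $\varphi_{u^\frown\rho}$ at $w$ there. The alteration needs new tokens, and these are taken from the argument $\psi_0$.

**Proof of Theorem.** Multiplying by the characteristic function of $Y$, we may assume $Y=E$. Suppose first that $H\in V$.

*Choice of $u$.* Choose representatives $\varphi_\sigma$ and their window systems in $V^*$, and take a name for the whole family. By the c.c.c., each $\varphi_\sigma$ has its values in a countable ground model set. So we have in $V$ countable downward closed sets $S_\sigma\supseteq\sigma$, and Borel maps $\Phi_\sigma$ whose values are local cochains with windows, such that $\varphi_\sigma=\Phi_\sigma(\vec\pi\restriction S_\sigma)$.

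For $\tau\in[A]^{p+2}$, put $S(\tau)=\bigcup_iS_{\tau^i}$. Apply Lemma 15 to obtain $A^*$ and $t$. For $\xi\in A^*$ we have $t(\xi)\subseteq\{\xi\}$, and $t(\xi)$ is empty for only countably many $\xi$. Choose $u\in A^*$ with $t(u)=\{u\}$, and let $A'$ be the part of $A^*$ above the ordinal $u$.

Let $B$ be the set of nodes $b\ge u$, in the order of $D$, which lie in some $S(\tau)$ with $\tau\subseteq A^*$. By the choice of $u$,

(3) $B$ is disjoint from $S_\sigma$ for every $\sigma\in[A']^{p+1}$.

Fix $\iota:B\to\omega$ which is injective on each fiber of $t$ and has $\iota(u)=0$. Then $\iota$ is finite-to-one on each $B\cap S(\tau)$.

*The perturbations.* Working in $V^*$, we define by recursion on $b\in B$ a function $\nu_b$ and finite sets $U_b(w,\psi)\subseteq E$. For other nodes, $U_b(w,\psi)$ is empty. Put
$$\pi_b^{w,\psi}=\pi_b\cup\psi[U_b(w,\psi)],\qquad \bar U_b(w)=\bigcup_\psi U_b(w,\psi).$$
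Writing $i$ for the column of $w$, we maintain the following hypotheses.

(P1) $\nu_b$ tends to infinity and $\nu_b(i)\le i$. The set $U_b(w,\psi)$ lies beyond $\nu_b(i)$, and it is empty unless $\nu_b(i)\ge\iota(b)$.

(P2) $U_b(w,\psi)$ depends only on $w$ and the restriction of $\psi$ to $\bigcup_{a<b}\bar U_a(w)$. The set $\bar U_b(w)$ is finite.

(P3) Each promise for $b$ kept by $(\chi,\vec\pi)$ is kept by $(\chi,\vec\pi^{w,\psi})$, for almost all $w$ and all correct $\psi$.

*Claim:* Let $S\in V$ be a downward closed subset of some $S(\tau)$, and suppose the hypotheses hold on $S\cap B$. Then $W_S(w)=\bigcup_{b\in S}\bar U_b(w)$ is a window system. The sequence $\vec\pi^{w,\psi}\restriction S$ is a finite modification of $\vec\pi\restriction S$ which depends only on $w$ and $\psi\restriction W_S(w)$. Every Borel statement, coded in $V$, which is true of $(\chi,\vec\pi\restriction S)$ is true of $(\chi,\vec\pi^{w,\psi}\restriction S)$, for almost all $w$ and all correct $\psi$.

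*Proof of Claim:* For $w$ in column $i$, only the finitely many nodes of $S\cap B$ with $\iota(b)\le i$ are altered. A fixed column $j$ is touched only when $\iota(b)\le\nu_b(i)\le j$, which holds for finitely many pairs $(b,i)$. With (P2), this gives the first two assertions.

By Proposition 10(c), a true statement is forced by a basic condition on $S$. Its promises at nodes of $B$ survive by (P3). Its other promises survive because no node of $S\setminus B$ lies above a node of $B$. The modified pair is generic by Proposition 10(d), so the statement holds of it. ⊣

To begin, put $U_u(w,\psi)=\{w\}$ and $\nu_u(i)=i$. The hypotheses are immediate.

Now let $b>u$, and enumerate the requirements of $b$. Define $\epsilon_j(w,\psi)$ to be $0$ if both of the following hold, and $1$ otherwise:

- for each function $h$ among the first $j+1$ requirements, $h(\vec\pi^{w,\psi})$ and $h(\vec\pi)$ agree on $j+1$;
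- for each node $a$ among them, $U_a(w,\psi)$ lies beyond $j+1$.

By (P1) and the Claim, applied to the nodes below $b$, each $\epsilon_j$ is a local cochain that is null on $E$. Let $\nu_b$ be given by Lemma 13.

Put $l=\nu_b(i)$. If $l<\iota(b)$, let $U_b(w,\psi)$ be empty. Otherwise let it consist of the points beyond $l$ which either

- belong to $U_a(w,\psi)$ for a node $a$ among the first $l$ requirements, or
- lie outside $T_b$ and on or under the graph of $h(\vec\pi^{w,\psi})$, for a function $h$ among them.

Such an $h(\vec\pi^{w,\psi})$ is the value at $\vec\pi$ of another requirement of $b$. The region under its graph is therefore almost included in $T_b$, so $U_b(w,\psi)$ is finite. Hypotheses (P1) and (P2) follow.

For (P3), let $(n,s,F)$ be kept. For almost all $w$ we have $l\ge\max(n,\iota(b),1)$, the set $F$ lies among the first $l$ requirements, and $\epsilon_{l-1}(w,\psi)=0$ for all correct $\psi$. For such $w$ and $\psi$, neither $\pi_b$ nor the requirements in $F$ change in columns $<l$. Beyond $l$, clauses (ii) and (iii) hold by the definition of $U_b$, and clause (i) holds because $\psi\subseteq\chi$. This completes the recursion.

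*The cochain $\theta$.* For $\rho\in[A']^p$, put
$$\tilde\theta_\rho(w,\psi_0,\dots,\psi_q)=\Phi_{u^\frown\rho}(\vec\pi^{w,\psi_0})(w,\psi_0,\dots,\psi_q).$$
To make this a local cochain we must control its windows. Let $W'(w,\psi)$ be the window of $\Phi_{u^\frown\rho}(\vec\pi^{w,\psi})$ at $w$. For each $j$ there is $n$ such that all windows of $\varphi_{u^\frown\rho}$ at points beyond $n$ lie beyond $j+1$. By the Claim, $W'(w,\psi)$ then lies beyond $j+1$ for almost all $w$ and all correct $\psi$.

Lemma 13 now gives $\nu$ tending to infinity such that, for almost all $w$ and all correct $\psi$, the set $W'(w,\psi)$ lies beyond $\nu(i)$. Let $\theta_\rho$ equal $\tilde\theta_\rho$ when $W'(w,\psi_0)$ lies beyond $\nu(i)$, and $0$ otherwise. For each $w$ there are only finitely many perturbations on $S_{u^\frown\rho}$, so $\theta_\rho$ is a local cochain. It agrees with $\tilde\theta_\rho$ at correct selections for almost all $w$. The family $\theta$ belongs to $V^*$.

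Let $\sigma\in[A']^{p+1}$ and $\tau=u^\frown\sigma$. For some $n$, the cochain $(d\varphi)_\tau$ vanishes at all correct selections and all points of $T_\tau$ beyond $n$. This is a Borel statement about $(\chi,\vec\pi\restriction S(\tau))$. By the Claim, it holds of $(\chi,\vec\pi^{w,\psi_0})$ for almost all $w$ and all correct $\psi_0$.

If also $w\in T_\sigma$, then $w$ belongs to the perturbed $T_\tau$, because $\pi_u^{w,\psi_0}$ has a token at $w$. By (3), the perturbation does not change $\varphi_\sigma$. So for almost all $w\in T_\sigma$ and all correct $\vec\psi$,
$$\varphi_\sigma(w,\vec\psi)=\sum_j(-1)^j\,\theta_{\sigma^j}(w,\vec\psi).$$
That is, $\varphi\restriction A'=d\theta$.

*Arbitrary coefficients.* Write $H=F_0/F_1$ with $F_0$ and $F_1$ free. Both are isomorphic to groups in $V$. Lift $\varphi$ pointwise to an $F_0$-valued $\varphi_0$. Replacing all values of $d\varphi_0$ outside $F_1$ by $0$ changes it by null cochains, and gives an $F_1$-valued $d$-cocycle. By the case already proved, this cocycle is $d\eta$ on a large subset, with $\eta$ taking values in $F_1$. Apply that case again to $\varphi_0-\eta$, and project to $H$. The constant $k'$ is chosen to allow for both applications. ∎

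## Section 6. The Pattern Theorem

**Theorem 17 (The Pattern Theorem).** *Let $X$ be a set of positive integers and let $\lambda\ge\beth_\omega$. There is a c.c.c. forcing extension in which $2^{\aleph_0}=\lambda^{\aleph_0}$ and, for every nonzero abelian group $H$ and every $n\ge1$,*
$$\lim{}^n\mathbf A[H]\ne0\iff n\in X.$$

**Corollary 18.** *Relative to ZFC alone, each such pattern is consistent with $2^{\aleph_0}=\aleph_{\omega+1}$. When $X$ is infinite, no smaller value of $2^{\aleph_0}$ or of $\mathfrak d$ is possible.*

*Proof of Corollary:* Start from GCH and take $\lambda=\aleph_\omega$. By Goblot's theorem (see [C-L, Section 2]), $\mathfrak d\le\aleph_k$ implies $\lim^n\mathbf A[H]=0$ for $n>k$. Also, $\mathfrak d$ has uncountable cofinality. ∎

We prove the theorem by computing the derived limits in $V^*$.

**Definition 19.** Fix $n\ge1$. A *staircase* on $(B,Y)$ is a sequence $x_q\in K^{n-2-q,q}(B,Y)$, for $-1\le q\le n-1$, such that
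$$dx_{-1}=0,\qquad dx_q=\delta x_{q-1}\quad(0\le q<n),\qquad \delta x_{n-1}=0.$$
Its *foot* $x_{-1}$ is a coherent $n$-family. Its *head* $x_{n-1}$ is a cocycle in $M^{n-1}(Y)$. Staircases form a group.

**Lemma 20.** (a) *Every cocycle in $M^{n-1}(Y)$ is the head of a staircase on $(D,Y)$.*

(b) *If the head of a staircase is a coboundary, its foot is trivial.*

(c) *For each $k$ there is $k'$ such that every coherent $n$-family on a $k'$-large set restricts, on some $k$-large subset, to the foot of a staircase.*

(d) *If a staircase on $(D,Y)$ has a trivial foot, its head is a coboundary.*

*Proof of Lemma:* We use three facts. By Lemma 14(a), $\delta$ is exact at $K^{p,q}$ for $p\ge0$. By Lemma 14(b), $d$ is injective on $K^{-1,q}$ over an uncountable subset of $\lambda$. By Theorem 16, $d$-cocycles with $p,q\ge0$ become coboundaries on large subsets.

(a) Having defined $x_q$ with $q\ge0$, we have $\delta dx_q=0$. Choose $x_{q-1}$ with $\delta x_{q-1}=dx_q$. At the end $\delta dx_{-1}=0$, so $dx_{-1}=0$.

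(b) Write $x_{n-1}=\delta y_{n-2}$. Descending from $q=n-2$, we have $\delta(x_q-dy_q)=0$. For $q\ge0$, choose $y_{q-1}$ with $x_q-dy_q=\delta y_{q-1}$. At $q=-1$ we obtain $x_{-1}=dy_{-1}$.

(c) Having defined $x_{q-1}$ with $q<n$, we have $d\delta x_{q-1}=0$. Shrink the index set and choose $x_q$ with $dx_q=\delta x_{q-1}$. At the end $d\delta x_{n-1}=0$, so $\delta x_{n-1}=0$.

(d) Write $x_{-1}=dy_{-1}$ and restrict to $\lambda$, which is $k$-large for every $k$. Ascending from $q=0$, we have $d(x_q-\delta y_{q-1})=0$. For $q<n-1$, shrink the index set and choose $y_q$ with $x_q-\delta y_{q-1}=dy_q$. At $q=n-1$, injectivity gives $x_{n-1}=\delta y_{n-2}$. □

The next lemma is the spreading argument of [B-H-L]. It requires vanishing in lower degrees only on bounded sets. This is what allows it to be used when the global groups do not vanish.

**Lemma 21.** *Let $A\subseteq\lambda$ be uncountable and let $A\subseteq B\subseteq D$. Suppose that, for $1\le j<n$ and every bounded $Y'$, each coherent $j$-family on $(A,Y')$ is trivial. Then a coherent $n$-family $\varphi$ on $(B,Y)$ is trivial as soon as its restriction to $A$ is trivial.*

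*Proof of Lemma:* By induction on $k\le n$, we subtract coboundaries so that $\varphi_\sigma=0$ whenever $|\sigma\setminus A|\le k$. For $k=0$, extend a trivialization on $A$ by zero.

Let $k\ge1$ and $\tau\in[B\setminus A]^k$. The family $\rho\mapsto\varphi_{\tau^\frown\rho}$ on $(A,Y\cap T_\tau)$ is coherent, since the terms of $d\varphi$ which omit an element of $\tau$ already vanish. If $k=n$, Lemma 14(b) gives $\varphi_\tau=0$.

If $k<n$, the family equals $d\theta^\tau$ for some $\theta^\tau$, because $Y\cap T_\tau$ is bounded. Put $\theta_{\tau^\frown\rho}=(-1)^k\theta^\tau_\rho$, and let $\theta$ vanish on tuples that do not have exactly $k$ entries outside $A$. Then $\varphi-d\theta$ is as required. □

**Lemma 22.** *For each $n\ge1$ there is $k_n$ such that every coherent $n$-family on $(A,Y)$ is trivial, whenever $A$ is $k_n$-large and $Y$ is bounded.*

*Proof of Lemma:* We use induction on $n$. Let $k=\max(1,k_1,\dots,k_{n-1})$, and let $k_n$ be the $k'$ of Lemma 20(c). On a $k$-large subset, the given family is the foot of a staircase. The head is a coboundary by Lemma 14(a), so the foot is trivial by Lemma 20(b). Now apply Lemma 21. □

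**Proposition 23.** *In $V^*$, for every $n\ge1$, the group $\lim^n\mathbf A[H]$ is isomorphic to the cohomology at $M^{n-1}(E)$ of the complex*
$$M^{-1}(E)\to M^0(E)\to M^1(E)\to\cdots.$$

*Proof of Proposition:* By Theorem 2 and Proposition 10(b), we may use families on $(D,E)$. By Lemma 20(a), (b) and (d), passing from head to foot defines an injective homomorphism on cohomology.

Let $\varphi$ be a coherent $n$-family. By Lemma 20(c), it is the foot of a staircase on a set $A$ large enough for Lemma 22 to apply in all degrees below $n$. Take a staircase on $D$ with the same head, and let $\varphi'$ be its foot. By Lemma 20(b), $\varphi-\varphi'$ is trivial on $A$. By Lemma 21, it is trivial on $D$. So the homomorphism is surjective. □

**Proof of Theorem 17.** The model is $V^*$. It contains the $\lambda$ distinct reals $\pi_\xi$, and it has at most $\lambda^{\aleph_0}$ reals by Proposition 10(a). So $2^{\aleph_0}=\lambda^{\aleph_0}$ there. We apply Proposition 23, using ordered cochains to compute simplicial cohomology.

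*Case 1: $n\notin X$.* Let $e$ be a local $(n-1)$-cochain with $\delta e$ null on $E$. We may assume its windows satisfy $w\in W(w)$. By Lemma 12 there are a frame $\gamma\subseteq\chi$ in $V^*$ and a number $m$ for which (1) holds of $\delta e$.

For $w$ beyond $m$, choose a label point $z^*$ outside the support of $\gamma$, in the first column that meets $W(w)$, and $\preceq$-above all of $W(w)$. The sets $W^*(w)=\{z:z\preceq z^*\}$ again form a window system. By (1), $e(w,\cdot)$ is a cocycle on $N(\gamma,W^*(w))$. By Proposition 7(a), it is the coboundary there of some $y(w,\cdot)$. For $n=1$ this means that it is constant.

Make these choices in $V^*$, and let $y$ be zero wherever it is not yet defined. Since $\gamma\subseteq\chi$, correct selections span a simplex of $N(\gamma,W^*(w))$. Thus $e-\delta y$ is null on $E$, and $\lim^n\mathbf A[H]=0$.

*Case 2: $n\in X$.* For each sphere point $w$ of type $n$, choose a cocycle $\alpha_w$ representing a nonzero element of $\tilde H^{n-1}(Z_w;H)\cong H$. Extend it by zero to tuples that do not span a simplex. Put
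$$e(w,\psi_0,\dots,\psi_{n-1})=\alpha_w(\psi_0(w),\dots,\psi_{n-1}(w))$$
at these points, and $e=0$ at all others. This is a local cochain with windows $\{w\}$. Its coboundary vanishes at correct selections.

Suppose $e-\delta y$ were null on $E$. Take a frame $\gamma$ and a number $m$ for which (1) holds of $e-\delta y$. The support of $\gamma$ is bounded, so some sphere point $w$ of type $n$ beyond $m$ lies outside it. Let $W$ be finite and downward closed, containing $w$ and the relevant windows at $w$.

Proposition 7(b) gives a selection $s$ such that $v\mapsto s\cup\{v\}$ is a simplicial map from $Z_w$ into $N(\gamma,W)$. On the latter complex, $e(w,\cdot)=\delta y(w,\cdot)$ by (1). Pulling back, we find that $\alpha_w$ is a coboundary, contrary to its choice. Hence $\lim^n\mathbf A[H]\ne0$. ∎
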